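\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title[A short construction of a minimal measure]{A short construction of a
Rudin-Blass minimal measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and \'Swierczy\'nska proved
that under $\mathfrak{p}=\mathfrak{c}$ some Rudin-Blass minimal measure on
$\omega$ fails to be a Q-measure, and some Rudin-Keisler minimal measure fails
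to be selective. We give a short proof of this result, based on the
Hahn-Banach theorem. It treats both orderings at once and needs only
$\mathfrak{b}=\mathfrak{c}$. In particular, it is consistent that there is a
Rudin-Blass minimal measure but no Q$^+$-measure.
\end{abstract}

\maketitle

\section*{Introduction}

In this note a \emph{measure} is a finitely additive probability defined on
all subsets of $\omega$. It is \emph{free} if all finite sets are null. The
two-valued free measures correspond to the free ultrafilters, and the
classical orderings of ultrafilters make sense for all free measures. For
$f\colon\omega\to\omega$ let $f[\mu]$ be the measure
$A\mapsto\mu(f^{-1}[A])$. One writes $\nu\leq_{RK}\mu$ (the Rudin-Keisler
ordering) if $\nu=f[\mu]$ for some $f$, and $\nu\leq_{RB}\mu$ (the Rudin-Blass
ordering) if $f$ can be chosen finite-to-one. A free measure $\mu$ is
\emph{RK-minimal} if $\mu\leq_{RK}\nu$ for every free $\nu\leq_{RK}\mu$, and
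\emph{RB-minimal} measures are defined in the same way.

Among ultrafilters, RB-minimality characterizes Q-points and RK-minimality
characterizes selective ultrafilters (see \cite{Blass73}, \cite{LZ}). The
orderings were carried over to measures in \cite{BCM}, and measure versions of
these two classes were introduced by Borodulin-Nadzieja, Mart\'inez-Celis,
Morawski and \'Swierczy\'nska \cite{BMMS}. Q-measures were also defined in
\cite{AMPS}; see \cite{HO} for recent results on their existence.

A \emph{selector} of a partition is a set meeting each piece in at most one
point. A free measure $\mu$ is a \emph{Q-measure} (a \emph{Q$^+$-measure}) if
each partition of $\omega$ with finite pieces admits a selector of measure $1$
(of positive measure, respectively). It is \emph{selective} if each partition
$\langle A_n\rangle_n$ of $\omega$ admits a selector of measure
$1-\sum_n\mu(A_n)$. So selective measures are Q-measures, and Q-measures are
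Q$^+$-measures.

The main theorem of \cite{BMMS} says that both characterizations can fail for
measures. Under CH, or just $\mathfrak{p}=\mathfrak{c}$, there is an
RB-minimal measure which is not a Q-measure and an RK-minimal measure which is
not selective, and the examples are shift invariant (see
\cite[Theorems 5.8 and 5.15, Proposition 5.17]{BMMS}). Since
$\aleph_1\leq\mathfrak{p}\leq\mathfrak{b}\leq\mathfrak{c}$, this is contained
in the following result.

\begin{mainthm}
Assume $\mathfrak{b}=\mathfrak{c}$. There is a free measure which is both
RB-minimal and RK-minimal, is shift invariant, extends the asymptotic density,
and is not a Q$^+$-measure.
\end{mainthm}

The only earlier proof known to us is the one in \cite{BMMS}, which is
modelled on Mokobodzki's construction of medial limits. It builds a
transfinite tower of sequences of finitely supported functionals. These are
iterated and averaged to make them almost invariant, thinned out to make them
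converge, and diagonalized at limit steps. The Rudin-Keisler case needs a
further argument, which makes the result a P-measure. The passage from CH to
$\mathfrak{p}=\mathfrak{c}$ needs a $\sigma$-centered poset and Bell's theorem.

We keep the strategy of \cite{BMMS}: go through the functions $f$ one by one,
and make the measure invariant under $g\circ f$, where $g$ is constant on long
intervals. However, we construct no approximations to the measure. We only
collect linear equations which it should satisfy. One lemma, whose point is a
comparison of two lower limits, shows that the equations remain consistent,
and the Hahn-Banach theorem solves them. Limit steps are just unions. The
lemma does not require $f$ to be finite-to-one, so the Rudin-Keisler case
needs no separate treatment. As a by-product, the weaker hypothesis answers
the first question of \cite[Problem 7.2]{BMMS} (Corollary \ref{cor:laver}).

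Section \ref{sec:prelim} contains notation and two standard facts, and Section
\ref{sec:main} contains the proof of the theorem. Section \ref{sec:more} is
not needed for that proof. There we show that the example can be made a
P-measure, as in \cite{BMMS}, and that it also exists under
$\covM=\mathfrak{c}$. Two questions are stated in Section \ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Recall that if $B\subseteq\omega^\omega$ and $|B|<\mathfrak{b}$, then a single
function eventually dominates all members of $B$. For the other cardinal
characteristics see \cite{Blass}. A measure $\mu$ is \emph{shift invariant} if
$A$ and $A+1$ always have the same measure. It \emph{extends the asymptotic
density} if $\mu(A)=\lim_n|A\cap n|/n$ whenever this limit exists.

Let $\ell^\infty$ be the vector space of bounded real sequences. We always
equip it with the \emph{product topology} inherited from $\RR^\omega$, so it
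is the union of the compact sets $[-m,m]^\omega$, $m\in\omega$. Integration
identifies measures with the linear functionals $\varphi$ on $\ell^\infty$
such that $\inf x\leq\varphi(x)\leq\sup x$ for all $x$. If $\mu$ is free and
$x$ converges, then $\int x\,d\mu=\lim x$.

\begin{df}
A linear subspace $V\subseteq\ell^\infty$ is \emph{proper} if $\inf y\leq0$
for every $y\in V$. A measure $\mu$ \emph{annihilates} $V$ if
$\int y\,d\mu=0$ for every $y\in V$.
\end{df}

The next fact is the classical argument behind Dixmier's criterion for the
existence of invariant means \cite{Dixmier}.

\begin{fact}\label{fact:HB}
Every proper subspace is annihilated by some measure.
\end{fact}

\begin{proof}
If $V$ is proper, then $\sup y=-\inf(-y)\geq0$ for $y\in V$. By the
Hahn-Banach theorem, the zero functional on $V$ extends to a linear functional
$\varphi$ on $\ell^\infty$ with $\varphi(x)\leq\sup x$ for all $x$. Replacing
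$x$ by $-x$ gives $\varphi(x)\geq\inf x$.
\end{proof}

We will use subspaces of two kinds. For $h\colon\omega\to\omega$ let
\[ D(h)=\{x\circ h-x\colon x\in\ell^\infty\}. \]
This space is a continuous image of $\ell^\infty$, so it is $\sigma$-compact.
Taking $x=\chi_A$ we see that $h[\mu]=\mu$ whenever $\mu$ annihilates $D(h)$.

Next, partition $\omega$ into the intervals $J_n=[2^n-1,2^{n+1}-1)$ and let
\[ W=\Big\{y\in\ell^\infty\colon \sum_{i\in J_n}y(i)=0
   \text{ for all but finitely many }n\Big\}. \]
Clearly $W$ is proper. It is $\sigma$-compact, because for each $m$ the
sequences $y\in[-m,m]^\omega$ whose sums vanish for all $n\geq m$ form a
compact set.

\begin{fact}\label{fact:W}
A measure $\mu$ which annihilates $W$ is free, is shift invariant, extends the
asymptotic density, and is not a Q$^+$-measure.
\end{fact}

\begin{proof}
The characteristic functions of finite sets lie in $W$, so $\mu$ is free. For
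$x\in\ell^\infty$ let $\bar x$ be equal on each $J_n$ to the average of $x$
over $J_n$. Then $x-\bar x\in W$, so $\int x\,d\mu=\lim\bar x$ whenever
$\bar x$ converges. This limit is $0$ if $x=\chi_{A+1}-\chi_A$ for some $A$.
It is $r$ if $x=\chi_A$ and $A$ has density $r$. Finally, it is $0$ if
$x=\chi_S$ and $S$ is a selector of $\langle J_n\rangle_n$.
\end{proof}

\section{Construction of a minimal measure}\label{sec:main}

The following lemma is the only step of the construction which requires an
argument. The intervals in its proof are chosen as in the usual proof that
filters generated by fewer than $\mathfrak{b}$ sets are meager (see
\cite[Section 9]{Blass}).

\begin{lem}\label{lem:main}
Let $V\subseteq\ell^\infty$ be a subspace which is the union of a family $\K$
of fewer than $\mathfrak{b}$ compact sets. Suppose that $\mu$ annihilates $V$
and that $f\colon\omega\to\omega$ is such that $f[\mu]$ is free. Then there is
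a finite-to-one $g\colon\omega\to\omega$ such that $V+D(g\circ f)$ is proper.
\end{lem}

\begin{proof}
Let $n\in\omega$. The set $\{i\colon f(i)\geq n\}$ has measure $1$ and every
$y\in V$ has integral $0$, so $y(i)<1$ for some $i$ in this set. In other
words, the open sets $\{y\colon y(i)<1\}$ with $f(i)\geq n$ cover $V$. By
compactness, for each $K\in\K$ there is $b_K(n)>n$ such that
\begin{equation}\label{eq:bound}
 (\forall y\in K)(\exists i)\quad n\leq f(i)<b_K(n)\ \text{ and }\ y(i)<1.
\end{equation}
Choose $b\in\omega^\omega$ which eventually dominates every $b_K$ and
satisfies $b(n)>n$ for all $n$. Put $a_0=0$ and $a_{k+1}=b(a_k)$. Let $g$ take
the value $k$ on $[a_k,a_{k+1})$, and let $h=g\circ f$. Applying
\eqref{eq:bound} with $n=a_k$, we see that for every $y\in V$ and all
sufficiently large $k$ there is $i_k$ such that
\begin{equation}\label{eq:fibre}
 h(i_k)=k\ \text{ and }\ y(i_k)<1.
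\end{equation}

Suppose that $V+D(h)$ is not proper. After scaling, there are $y\in V$ and
$x\in\ell^\infty$ such that $y+x\circ h-x\geq2$ everywhere. Evaluating at the
points $i_k$ given by \eqref{eq:fibre}, we get $x(k)>x(i_k)+1$ for all large
$k$. These points are pairwise distinct, so $i_k\to\infty$ and
\[ \liminf_k x(k)\ \geq\ \liminf_k x(i_k)+1\ \geq\ \liminf_k x(k)+1. \]
This is impossible, as $x$ is bounded.
\end{proof}

\begin{thm}\label{thm:main}
Assume $\mathfrak{b}=\mathfrak{c}$. There is a free measure which is both
RB-minimal and RK-minimal, is shift invariant, extends the asymptotic density,
and is not a Q$^+$-measure.
\end{thm}

\begin{proof}
Let $\omega^\omega=\{f_\alpha\colon\alpha<\mathfrak{c}\}$. We define an
increasing chain $\langle V_\alpha\rangle_{\alpha\leq\mathfrak{c}}$ of proper
subspaces, starting with $V_0=W$ and taking unions at limit steps. If there is
a finite-to-one $g$ for which $V_\alpha+D(g\circ f_\alpha)$ is proper, pick
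one, call it $g_\alpha$, and put
\[ V_{\alpha+1}=V_\alpha+D(g_\alpha\circ f_\alpha). \]
Otherwise put $V_{\alpha+1}=V_\alpha$. By Fact \ref{fact:HB} some measure
$\mu$ annihilates $V_{\mathfrak{c}}$. In view of Fact \ref{fact:W}, only the
minimality of $\mu$ has to be checked.

Let $\nu=f_\alpha[\mu]$ be a free measure. The space $V_\alpha$ is a sum of at
most $|\alpha|+1$ many $\sigma$-compact subspaces. Finite algebraic sums of
compact sets are compact, so $V_\alpha$ is a union of at most
$|\alpha|+\aleph_0<\mathfrak{b}$ compact sets. Lemma \ref{lem:main}, applied
to $V_\alpha$, $\mu$ and $f_\alpha$, shows that $g_\alpha$ was defined. Hence
$\mu$ annihilates $D(g_\alpha\circ f_\alpha)$, and so
\[ g_\alpha[\nu]=(g_\alpha\circ f_\alpha)[\mu]=\mu. \]
Thus $\mu\leq_{RB}\nu$ for every free $\nu\leq_{RK}\mu$, which gives
minimality in both orderings.
\end{proof}

\begin{cor}\label{cor:laver}
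Consistently, there is an RB-minimal measure and there are no Q$^+$-measures.
\end{cor}

\begin{proof}
The Laver model satisfies $\mathfrak{b}=\mathfrak{c}$ (see
\cite[Section 11]{Blass}). Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz
\cite{AMPS} proved that it contains no Q$^+$-measures.
\end{proof}

\section{Variations of the construction}\label{sec:more}

A \emph{pseudo-intersection} of $\langle A_n\rangle_n$ is a set $P$ such that
each $P\setminus A_n$ is finite. A free measure $\mu$ is a \emph{P-measure} if
every decreasing sequence $\langle A_n\rangle_n$ has a pseudo-intersection of
measure $\lim_n\mu(A_n)$. The RK-minimal measure of \cite{BMMS} has this
property. We did not need it, but it can be imposed by adding more equations.
The next lemma adapts Ketonen's construction of P-points \cite{Ketonen};
compare \cite[Section 4.1]{BMMS}.

\begin{lem}\label{lem:P}
Let $V\supseteq W$ be a proper subspace which is a union of fewer than
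$\mathfrak{d}$ compact sets, and let $\langle A_n\rangle_n$ be a decreasing
sequence of subsets of $\omega$. There are a pseudo-intersection $P$ of this
sequence and a $\sigma$-compact subspace $E$ such that $V+E$ is proper and
$\nu(P)=\lim_n\nu(A_n)$ for every measure $\nu$ annihilating $E$.
\end{lem}

\begin{proof}
Take a measure $\mu$ annihilating $V$. It is free by Fact \ref{fact:W}. Put
$r_n=\mu(A_n)$ and $r=\lim_n r_n$, and let $E_0$ be the linear span of the
sequences $r_n-\chi_{A_n}$. The space $V'=V+E_0$ is annihilated by $\mu$ and
is the union of a family $\K$ of fewer than $\mathfrak{d}$ compact sets.

For $y\in V'$ the integral of $y+r-\chi_{A_n}$ is $r-r_n\leq0$. So, by
compactness, for $K\in\K$ and $n\in\omega$ there is $b_K(n)$ such that
\[ (\forall y\in K)(\exists i<b_K(n))\quad y(i)+r-\chi_{A_n}(i)<2^{-n}. \]
Choose $b\in\omega^\omega$ which exceeds each $b_K$ infinitely often, and let
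\[ P=\bigcup_n\big(A_n\cap[0,b(n))\big). \]
This is a pseudo-intersection of $\langle A_n\rangle_n$, so $\mu(P)\leq r$.

Let $y\in V'$. As $\chi_P\geq\chi_{A_n}$ on $[0,b(n))$, we have
$\inf(y+r-\chi_P)\leq0$. Integrating with respect to $\mu$ we also get
$\inf(y-r+\chi_P)\leq0$ and $\inf y\leq0$. By scaling, $V+E$ is proper for
$E=E_0+\RR\cdot(r-\chi_P)$. A measure $\nu$ annihilating $E$ satisfies
$\nu(A_n)=r_n$ and $\nu(P)=r$.
\end{proof}

The same lemma lets us work under $\covM=\mathfrak{c}$, a possibility
suggested at the end of \cite[Section 5.1]{BMMS}.

\begin{thm}\label{thm:P}
If $\mathfrak{b}=\mathfrak{c}$ or $\covM=\mathfrak{c}$, then there is a
P-measure with all the properties listed in Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
Either assumption implies $\mathfrak{d}=\mathfrak{c}$. Enumerate the
decreasing sequences of subsets of $\omega$ in type $\mathfrak{c}$ and repeat
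the recursion of Theorem \ref{thm:main}, finishing step $\alpha$ by adding the
space $E$ which Lemma \ref{lem:P} gives for the $\alpha$th sequence. Each
$V_\alpha$, $\alpha<\mathfrak{c}$, is still a union of fewer than
$\mathfrak{c}$ compact sets, and the resulting $\mu$ is a P-measure. If
$\mathfrak{b}=\mathfrak{c}$, minimality follows as before.

If $\covM=\mathfrak{c}$, allow arbitrary functions $g_\alpha$ in the
recursion. Suppose that $f_\alpha[\mu]$ is free. Write $V_\alpha$ as a union
of fewer than $\mathfrak{c}$ compact sets $K$, and choose $b_K$ as in
\eqref{eq:bound}, for $f=f_\alpha$. For each $K$ and $k\in\omega$, the
functions $g$ which are constantly $k$ on some interval $[n,b_K(n))$ form a
dense open subset of $\omega^\omega$. Some $g$ belongs to all these sets. Then
$h=g\circ f_\alpha$ satisfies \eqref{eq:fibre}, so $V_\alpha+D(h)$ is proper
by the last paragraph of the proof of Lemma \ref{lem:main}. Hence $g_\alpha$
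was defined, and $(g_\alpha\circ f_\alpha)[\mu]=\mu$.

It remains to make $g_\alpha$ finite-to-one, which is done as in
\cite[Section 4.1]{BMMS}. The sets $\{i\colon g_\alpha(f_\alpha(i))\geq n\}$
have measure $1$, so they have a pseudo-intersection $P$ of measure $1$. Then
$g_\alpha$ is finite-to-one on $f_\alpha[P]$. Redefining it to be the identity
outside $f_\alpha[P]$ does not change $g_\alpha\circ f_\alpha$ on $P$.
\end{proof}

\begin{rem}
Let $\langle c_n\rangle_n$ be a sequence of finitely supported measures, with
$c_n$ concentrated on $[n,\infty)$. In \cite[Theorem 5.11]{BMMS} a minimal
measure is found in the weak$^*$ closed convex hull of every tail of such a
sequence. To get this version, pass to a subsequence with disjoint supports
and start the proof of Theorem \ref{thm:main} from the proper
$\sigma$-compact space
\[ V_0=\Big\{y\in\ell^\infty\colon \int y\,dc_n=0
   \text{ for all but finitely many }n\Big\}. \]
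The resulting $\mu$ is free and minimal in both orderings. Given
$x\in\ell^\infty$, let $\bar x$ be equal to $\int x\,dc_n$ on the support of
$c_n$ and to $\inf x$ outside all the supports. Then $x-\bar x\in V_0$, so
$\int x\,d\mu\leq\limsup\bar x=\limsup_n\int x\,dc_n$. Hence no $x$ strictly
separates $\mu$ from the closed convex hull of a tail, and $\mu$ belongs to
each of these hulls.
\end{rem}

\section{Questions}\label{sec:questions}

Some hypothesis is needed in Theorem \ref{thm:main}, since Filter Dichotomy
excludes RB-minimal measures altogether (see \cite[Section 5.1]{BMMS}). We
have not settled the second question of \cite[Problem 7.2]{BMMS}.

\begin{prob}
Is there a model which contains Q-measures and no other RB-minimal measures?
\end{prob}

By Theorem \ref{thm:P}, both $\mathfrak{b}$ and $\covM$ would be smaller than
$\mathfrak{c}$ in such a model. Finally, the proof of Theorem \ref{thm:main}
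reaches RK-minimality without using pseudo-intersections, which suggests the
following question.

\begin{prob}
Let $\mu$ be RK-minimal. Must every sequence of sets of measure $1$ have a
pseudo-intersection of measure $1$?
\end{prob}

\begin{thebibliography}{BMM\'S25}

\bibitem[AMPS25]{AMPS}
A.~Avil\'es, G.~Mart\'inez-Cervantes, A.~Poveda and L.~S\'aenz,
\emph{A Banach space with $L$-orthogonal sequences but without $L$-orthogonal
elements}, arXiv:2501.06537, 2025.

\bibitem[Bla73]{Blass73}
A.~Blass, \emph{The Rudin-Keisler ordering of $P$-points},
Trans. Amer. Math. Soc. \textbf{179} (1973), 145--166.

\bibitem[Bla10]{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory (M.~Foreman and A.~Kanamori, eds.), Springer, 2010.

\bibitem[BCM25]{BCM}
P.~Borodulin-Nadzieja, J.~Cancino-Manr\'iquez and A.~Morawski,
\emph{P-measures in models without P-points},
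Ann. Pure Appl. Logic \textbf{176} (2025), Paper No.~103579.

\bibitem[BMM\'S25]{BMMS}
P.~Borodulin-Nadzieja, A.~Mart\'inez-Celis, A.~Morawski and
J.~\'Swierczy\'nska, \emph{On the Rudin-Blass ordering of measures},
arXiv:2504.14678, 2025.

\bibitem[Dix50]{Dixmier}
J.~Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs
applications}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 213--227.

\bibitem[H\"O26]{HO}
S.~Horvath and T.~\"Ozalp, \emph{On the number of $Q$-points},
arXiv:2608.08223, 2026.

\bibitem[Ket76]{Ketonen}
J.~Ketonen, \emph{On the existence of $P$-points in the Stone-\v{C}ech
compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.

\bibitem[LZ98]{LZ}
C.~Laflamme and J.-P.~Zhu, \emph{The Rudin-Blass ordering of ultrafilters},
J. Symbolic Logic \textbf{63} (1998), 584--592.

\end{thebibliography}

\end{document}
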